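\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{note}[definition]{Note}
\def\qed{\hfill$\Box$\medskip}
\def\C{\mathbb C}
\def\Z{\mathbb Z}

\begin{document}

\title{\bf Hypergeometric Orthogonal Polynomials In A Newton Basis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $x_0,x_1,\ldots$ be arbitrary complex numbers, called nodes. Expand a family of orthogonal polynomials as
$$P_n=\sum_{k=0}^n T(n,k)\,(x-x_0)\cdots(x-x_{k-1}).$$
The family has {\it ordinary Jacobi type} if $T(n,k+1)/T(n,k)$ is a rational function of $n,k$ that is polynomial in $n$. It has {\it basic Jacobi type} if this ratio is a rational function of $q^n,q^k$ that is a Laurent polynomial in $q^n$, where $q$ is not a root of unity. Bernstein, Gourevitch and Sahi classified the families of ordinary Jacobi type whose nodes are all zero. We classify both types for arbitrary nodes. The answer consists of the {\it Leonard families}, which belong to the Askey and $q$-Askey schemes, and the even and odd parts of the Lommel and $q$-Lommel polynomials.

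\medskip\noindent
{\bf Theorem 1} {\it An orthogonal family has ordinary Jacobi type if and only if it is an ordinary Leonard family or an ordinary Lommel family.}

\medskip\noindent
{\bf Theorem 2} {\it An orthogonal family has basic Jacobi type with base $q$ if and only if it is a basic Leonard family or a basic Lommel family with base $q^r$, for some integer $r\neq0$.}

\medskip\noindent
{\bf Theorem 3} {\it No further ratios arise from finite orthogonal families whose length is large compared with the degree of the ratio.}
\end{abstract}

\section{Families Of Jacobi Type}

All scalars in this paper are complex. Fix scalars $x_0,x_1,\ldots$, called the {\it nodes}. They need not be distinct. The corresponding {\it Newton basis} of $\C[x]$ is
$$\phi_k=(x-x_0)(x-x_1)\cdots(x-x_{k-1}),\qquad k\geq0.$$

\begin{definition}\rm
An {\it orthogonal family} is a sequence of polynomials $P_0,P_1,\ldots$ with $\deg P_n=n$ and
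\begin{equation}
xP_n=a_nP_{n+1}+b_nP_n+c_nP_{n-1},\qquad n\geq0, \label{rec}
\end{equation}
where $P_{-1}=0$, $a_n\neq0$ for $n\geq0$, and $c_n\neq0$ for $n\geq1$. We identify families that differ by rescaling each $P_n$.
\end{definition}

By Favard's theorem these are the polynomials that are orthogonal, with nonzero norms, for some linear functional. We do not assume positivity.

\begin{definition}\rm
We treat two cases together. Each has scalars $z_n$, a ring $\mathcal R$, and automorphisms $\sigma,\tau$ of $\C(u,s)$, where $\sigma$ fixes $s$ and $\tau$ fixes $u$.
$$
\begin{array}{c|cccc}
 & z_n & \mathcal R & \sigma u & \tau s\\ \hline
\mbox{ordinary case} & n & \C[u,s] & u+1 & s+1\\
\mbox{basic case} & q^n & \C[u^{\pm1},s^{\pm1}] & qu & qs
\end{array}
$$
The {\it base} $q$ is nonzero and is not a root of unity.
\end{definition}

\begin{definition}\rm
Write $P_n=\sum_kT(n,k)\phi_k$. The family has {\it Jacobi type} if there is $f=p/w$, with $p,w\in\mathcal R$, such that $w$ depends only on $s$, $w(z_k)\neq0$ for $k\geq0$, and
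\begin{equation}
T(n,k+1)=f(z_n,z_k)\,T(n,k),\qquad 0\leq k\leq n. \label{ratio}
\end{equation}
We call $f$ the {\it ratio} of the family.
\end{definition}

\begin{note}\rm
This covers the terminating hypergeometric series in which $x$ enters through $\phi_k$, the upper parameters are polynomials in $n$, and the lower parameters do not depend on $n$. It also covers their basic analogues. There is no bound on the number of parameters. We do not treat ratios whose denominator depends on $n$.
\end{note}

The usual series for the Wilson and Askey--Wilson polynomials \cite{KLS} have Jacobi type. We ask how far the Askey scheme and the $q$-Askey scheme are from containing every such family.

The closest earlier result is due to Bernstein, Gourevitch and Sahi \cite{BGS}, from whom we take the name Jacobi type. They consider the ordinary case with all nodes zero. They find exactly five families: Jacobi, Laguerre, Bessel, and two families derived from the Lommel polynomials. Their setting excludes the Wilson, Hahn and Meixner polynomials and all the basic families. Newton bases are used by Vinet and Zhedanov \cite{VZ} and by Verde-Star \cite{V}. These authors assume that the $P_n$ are eigenvectors of an operator that is bidiagonal in the Newton basis, a form of the duality in Leonard's theorem \cite{L,T}. To our knowledge the problem without that assumption has been open, both for general nodes and in the basic case. We solve it in Theorems \ref{main1} and \ref{main2}. The proofs do not use these earlier classifications.

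Our framing in terms of standard and split bases follows Hartwig's study of adjacent Leonard pairs \cite[Section 6]{H}. A standard basis and a split basis that induce the same flag have a triangular transition matrix. Hartwig obtains two descriptions of this matrix, eliminates the unknown diagonal scalings, and compares neighbouring entries. This forces the eigenvalues to be arithmetic or $q$-classical. Here multiplication by $x$ is tridiagonal on the $P_n$ and lower bidiagonal on the $\phi_k$, and both bases induce the flag given by degree. They play the roles of the standard and split bases, and the two descriptions of $T$ come from (\ref{rec}) and (\ref{ratio}). In contrast to \cite{H}, no second operator is given. Outside the Lommel families, the comparison will produce one.

\section{The Transition Matrix}

In this section and the next we fix an orthogonal family of Jacobi type and compare the two descriptions of $T$.

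Since $T(n,n)\neq0$ and $T(n,n+1)=0$, line (\ref{ratio}) gives $T(n,0)\neq0$ and
\begin{equation}
f(u,u)=0,\qquad f(z_n,z_k)\neq0\quad(0\leq k<n). \label{nz}
\end{equation}
So $f_k=f(u,z_k)$ is nonconstant for every $k\geq0$. We rescale the $P_n$ and translate $x$ so that
$$T(n,0)=1,\qquad x_0=0.$$
In the basic case $f$ has a pole at $u=0$ or at $u=\infty$. Replacing $q,u,s$ by their inverses if necessary, we assume that it has a pole at $u=0$. Let $E\geq1$ be the order of this pole.

Put $T_k=f_0f_1\cdots f_{k-1}$, with $T_0=1$ and $T_{-1}=0$. Then $T(n,k)=T_k(z_n)$ for all $n,k\geq0$. The matrix $T$ is triangular with nonzero diagonal, so $T_0,T_1,\ldots$ are linearly independent.

\begin{lemma}
There exist $a,b,c\in\C(u)$ with $ac\neq0$ and $a+b+c=0$ such that
\begin{equation}
a\,\sigma T_k+b\,T_k+c\,\sigma^{-1}T_k=x_kT_k+T_{k-1},\qquad k\geq0. \label{col}
\end{equation}
\end{lemma}

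{\it Proof.} We have $x\phi_k=\phi_{k+1}+x_k\phi_k$. For $n\geq1$ the coefficient of $\phi_k$ in (\ref{rec}) therefore gives (\ref{col}) at $u=z_n$, with $a_n,b_n,c_n$ in place of $a,b,c$. The fixed field of $\sigma$ in $\C(u)$ is $\C$, so the Casorati determinant of $T_0,T_1,T_2$ is nonzero. Hence the equations (\ref{col}) for $k=0,1,2$ have a unique solution $a,b,c\in\C(u)$, and its value at $z_n$ is $a_n,b_n,c_n$ for large $n$. In particular $ac\neq0$. For each $k$, (\ref{col}) now holds at infinitely many points, so it holds identically. The case $k=0$ reads $a+b+c=0$. \qed

Put $\rho_k=\sigma T_k/T_k$ and $\rho_k'=\sigma^{-1}T_k/T_k$. Dividing (\ref{col}) by $T_k$ gives
\begin{equation}
a(\rho_k-1)+c(\rho_k'-1)=x_k+1/f_{k-1},\qquad k\geq1. \label{div}
\end{equation}

\begin{lemma}\label{nodes}
There exists $X(s)$ such that $x_k=X(z_k)$ for large $k$ and the following hold.
\begin{enumerate}
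\item[(i)] In the ordinary case $X$ is a polynomial.
\item[(ii)] In the basic case $X=X_-s^{-E}+X_0+X_+s^E$ for some scalars $X_-,X_0,X_+$, and $a,b,c$ are regular at $u=0$.
\end{enumerate}
\end{lemma}

{\it Proof.} (i) Let $d_k=\deg T_k$. For large $k$ this is a nonconstant affine function of $k$. At $u=\infty$,
$$\rho_k+\rho_k'-2=d_k(d_k-1)u^{-2}+O(u^{-3}),\qquad \rho_k-\rho_k'=2d_ku^{-1}+O(u^{-2}).$$
The left side of (\ref{div}) is $(a+c)/2$ times the first expression plus $(a-c)/2$ times the second. So it equals $\chi(d_k)u^j+O(u^{j-1})$, where the integer $j$ and the nonzero polynomial $\chi$ do not depend on $k$. The right side is $x_k+O(u^{-1})$. Hence $j\leq0$. If $j=0$ then $x_k=\chi(d_k)$, and if $j<0$ then $x_k=0$.

(ii) Let $d_k$ be the order of $T_k$ at $u=0$, so that $d_k+Ek$ is constant for large $k$. Let $j$ be the smaller of the orders of $a,c$ at $0$, and let $a^\circ,c^\circ$ be their coefficients of $u^j$. The left side of (\ref{div}) is
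$$\bigl(a^\circ(q^{d_k}-1)+c^\circ(q^{-d_k}-1)\bigr)u^j+O(u^{j+1}).$$
For large $k$ the displayed coefficient is nonzero and the right side of (\ref{div}) is $x_k+O(u)$. Hence $j\geq0$. Setting $u=0$ gives the formula for $x_k$. \qed

Two neighbouring columns of $T$ now determine $\rho_k$.

\begin{lemma}
There exists a nonzero $\rho\in\C(u,s)$ such that $\rho_k=\rho(u,z_k)$ for large $k$. It satisfies
\begin{gather}
f\cdot\tau\rho=\rho\cdot\sigma f, \label{coc}\\
a\rho+b+\frac{c}{\sigma^{-1}\rho}=X+\frac1{\tau^{-1}f}. \label{main}
\end{gather}
\end{lemma}

{\it Proof.} Divide the equations (\ref{col}) for $k$ and $k+1$ by $T_k$. This gives
\begin{align*}
a\rho_k+c\rho_k'&=x_k-b+1/f_{k-1},\\
a\rho_k\,\sigma f_k+c\rho_k'\,\sigma^{-1}f_k&=(x_{k+1}-b)f_k+1.
\end{align*}
Since $f_k$ is nonconstant, $\sigma f_k\neq\sigma^{-1}f_k$. Solving for $\rho_k$ and using Lemma \ref{nodes} we obtain $\rho$. We have $f_k\rho_{k+1}=\rho_k\,\sigma f_k$ and $\rho_k'=1/\sigma^{-1}\rho_k$. So (\ref{coc}) and (\ref{main}) hold at $s=z_k$ for all large $k$, and hence identically. \qed

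\section{The Factors Of The Ratio}

In this section we find the possible irreducible factors of $f$. The first part of the argument is the one behind the Ore--Sato theorem on hypergeometric terms; see \cite{AP}. The last part uses (\ref{main}).

\begin{lemma}\label{fac}
There exist $\kappa\in\C(s)$ and polynomials $g,h$ with $h(z_0)=0$ such that
\begin{align*}
f&=\kappa(s)\,g(u+s)\,h(u-s), && g,h\mbox{ monic} && \mbox{(ordinary case)},\\
f&=\kappa(s)\,u^{-E}g(us)\,h(u/s), && g(0)=h(0)=1 && \mbox{(basic case)}.
\end{align*}
\end{lemma}

{\it Proof.} We consider irreducible elements of $\mathcal R$ up to units. Let $\pi$ be an irreducible factor of $p$ that is not a function of $s$ alone, and let $v_\pi$ be its valuation.

If $\pi'$ is irreducible and depends only on $u$, then $v_{\pi'}(\tau\rho)=v_{\pi'}(\rho)$, so $v_{\pi'}(\sigma f)=v_{\pi'}(f)$ by (\ref{coc}). Thus if $\pi$ depended only on $u$, the infinitely many distinct elements $\sigma^i\pi$ would all divide $p$. So $\pi$ involves both variables, and $v_\pi$ vanishes on the nonzero elements of $\C(u)$ and of $\C(s)$.

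By (\ref{coc}) there are nonzero $S_{i,j}\in\C(u,s)$, for $i,j\in\Z$, with
$$S_{0,0}=1,\qquad S_{i+1,j}=S_{i,j}\,\sigma^i\tau^j\rho,\qquad S_{i,j+1}=S_{i,j}\,\sigma^i\tau^jf.$$
Applying $\sigma^i\tau^j$ to (\ref{main}) gives
\begin{equation}
(\sigma^ia)S_{i+1,j}+(\sigma^ib-\tau^jX)S_{i,j}+(\sigma^ic)S_{i-1,j}=S_{i,j-1}. \label{four}
\end{equation}
Put $m(i,j)=v_\pi(S_{i,j})$. The denominator of $f$ depends only on $s$, so
\begin{equation}
m(i,j+1)\geq m(i,j),\qquad m(0,1)>m(0,0). \label{mono}
\end{equation}
The increments $m(i+1,j)-m(i,j)$ and $m(i,j+1)-m(i,j)$ depend only on the translate $\sigma^{-i}\tau^{-j}\pi$. They vanish for all but finitely many translates.

Suppose the translates are mutually distinct. Then $m$ is constant outside a finite square, contrary to (\ref{mono}). So $\pi$ is fixed up to a scalar by some $\sigma^i\tau^j\neq1$. It follows that $\pi$ is, up to a unit, a polynomial in $\alpha u+\beta s$ (ordinary case) or in $u^\alpha s^\beta$ (basic case), for some coprime integers $\alpha\neq0$ and $\beta>0$. Being irreducible, it equals $\alpha u+\beta s-\gamma$ or $u^\alpha s^\beta-\gamma$ for a scalar $\gamma$.

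The increments of $m$ now depend only on $l=\alpha i+\beta j$, and they vanish for large $|l|$. Hence $m(i+\beta,j-\alpha)-m(i,j)$ is independent of $i,j$, and it is zero. So $m(i,j)=M(l)$ for a function $M$ on $\Z$. Since $\alpha,\beta$ are coprime, $M(l)$ has a constant value $M_+$ for large $l$. By (\ref{mono}) we have $M\leq M_+$, and there is a largest $l_0$ with $M(l_0)<M_+$.

Choose $i,j$ so that $l=l_0+\max(|\alpha|,\beta)$. The second term of (\ref{four}) has valuation at least $M_+$. The other three have valuations $M(l+\alpha)$, $M(l-\alpha)$, $M(l-\beta)$. If $|\alpha|\neq\beta$ then exactly one of these is less than $M_+$, which is impossible. Therefore $|\alpha|=\beta=1$, and $f$ has the stated form. Finally $h(z_0)=0$ by (\ref{nz}). \qed

\begin{definition}\label{not}\rm
Put $\mu=\deg g\geq0$, $\nu=\deg h\geq1$, and $W=1/\tau^{-1}\kappa$. Define $G,H,\hat G,\hat H,F$ by the following table.
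$$
\begin{array}{c|cc}
 & \mbox{ordinary case} & \mbox{basic case}\\ \hline
G(t) & g(t-1) & g(t/q)\\
H(t) & h(t+1) & h(qt)\\
\hat G(t) & G(t)G(t+1) & G(t)G(qt)\\
\hat H(t) & H(t)H(t-1) & H(t)H(t/q)\\
F & G(u+s)H(u-s) & u^{-E}G(us)H(u/s)
\end{array}
$$
Thus $\tau^{-1}f=F/W$.
\end{definition}

By Lemma \ref{fac} the product $\rho_k=\prod_{j<k}\sigma f_j/f_j$ telescopes. We find that $\rho_k=\rho(u,z_k)$ for every $k\geq0$, where in the two cases respectively
\begin{equation}
\rho=\frac{G(u+s+1)\,H(u)}{G(u+1)\,H(u-s)},\qquad
\rho=s^{-E}\,\frac{G(qus)\,H(u)}{G(qu)\,H(u/s)}. \label{rho}
\end{equation}

\begin{lemma}\label{master}
There exist nonzero $\tilde a,\tilde c\in\C(u)$ such that, in the two cases respectively,
\begin{gather}
\tilde a\,\hat G(u+s)+(b-X)\,G(u+s)H(u-s)+\tilde c\,\hat H(u-s)=W(s), \label{ord}\\
\tilde a\,s^{-E}\hat G(us)+(b-X)\,G(us)H(u/s)+\tilde c\,s^E\hat H(u/s)=u^EW(s). \label{bas}
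\end{gather}
In the ordinary case $W$ is a polynomial. In the basic case $W$ is a Laurent polynomial and $\tilde a,\tilde c$ are regular at $u=0$. In both cases $W(z_0)=0$, and $x_k=X(z_k)$ for all $k\geq0$.
\end{lemma}

{\it Proof.} Substitute (\ref{rho}) into (\ref{main}) and clear the denominators that involve both variables. This gives (\ref{ord}) and (\ref{bas}), from which the form of $W$ is clear. In the basic case $\tilde a=aH(u)/G(qu)$ and $\tilde c=cG(u)/H(u/q)$, and these are regular at $0$ by Lemma \ref{nodes}. For $k\geq1$, compare (\ref{main}) at $s=z_k$ with (\ref{div}) to get $x_k=X(z_k)$. At $s=z_0$ we have $\rho=1$, so (\ref{main}) reads $0=X(z_0)+W(z_0)/F(u,z_0)$. Since $F(u,z_0)$ is nonconstant, $W(z_0)=0$ and $X(z_0)=0=x_0$. \qed

\section{Leonard Families And Lommel Families}

In this section we define the families that occur in the classification. Let $\mathcal T$ be the span of $1,s,s^2$ in the ordinary case, and the span of $s^{-1},1,s$ in the basic case.

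\begin{definition}\label{leo}\rm
Let $\theta,X\in\mathcal T$ and $W\in X\cdot\tau^{-1}\theta+\mathcal T$. Put $\theta_k=\theta(z_k)$, $x_k=X(z_k)$, $\varphi_k=W(z_k)$. Assume that $\theta_0,\theta_1,\ldots$ are mutually distinct, that $\varphi_0=0$, and that $\varphi_k\neq0$ for $k\geq1$. We call
$$P_n=\sum_{k=0}^n\ \prod_{j=0}^{k-1}\frac{(\theta_n-\theta_j)(x-x_j)}{\varphi_{j+1}}$$
a {\it Leonard family}. It has Jacobi type, with ratio
\begin{equation}
f=\frac{\theta(u)-\theta(s)}{\tau W}. \label{fleo}
\end{equation}
\end{definition}

These are the families of \cite{V,VZ}. The condition on $W$ corresponds to Terwilliger's formula for the split sequence of a Leonard pair \cite{T}. The class is closed under affine changes of $x$.

\begin{lemma}\label{leolem}
Let $\theta$ be $s$ or $s^2+\gamma s$ in the ordinary case, and $s^{-1}+\gamma s$ in the basic case. Factor $\theta(u)-\theta(s)$ as in Lemma \ref{fac}, and define $\rho$ by (\ref{rho}). Put $F=\theta(u)-\tau^{-1}\theta(s)$. For $X,W\in\C(s)$ the following are equivalent.
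\begin{enumerate}
\item[(i)] $a\rho+b+c/\sigma^{-1}\rho=X+W/F$ for some $a,b,c\in\C(u)$.
\item[(ii)] $X\in\mathcal T$ and $W\in X\cdot\tau^{-1}\theta+\mathcal T$.
\end{enumerate}
\end{lemma}

{\it Proof.} The factorizations are $u-s$, $\;(u+s+\gamma)(u-s)$, and $u^{-1}(1-\gamma us)(1-u/s)$. By (\ref{rho}) the functions $F\rho$, $F$, $F/\sigma^{-1}\rho$ lie in $\C(u)\otimes\mathcal T$. The first is nonzero at $s=\sigma u$. The other two vanish there and are not proportional over $\C(u)$. So the three form a basis of $\C(u)\otimes\mathcal T$. Hence (i) says that
$$XF+W=\theta(u)X+(W-X\cdot\tau^{-1}\theta)$$
lies in $\C(u)\otimes\mathcal T$. This is (ii), since $1,\theta(u)$ are linearly independent. \qed

The ordinary and basic {\it Lommel polynomials} are defined by $R_{-1}=0$, $R_0=1$ and, respectively,
\begin{align*}
R_{m+1}&=(m+\zeta)\,yR_m-R_{m-1}, && \zeta\notin\{0,-1,-2,\ldots\},\\
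R_{m+1}&=(1-\zeta q^m)\,yR_m-q^{m-1}R_{m-1}, && \zeta\notin\{1,q^{-1},q^{-2},\ldots\}.
\end{align*}
For the first see \cite[Chapter IX]{W}. Up to normalization the second is due to Ismail \cite{I}, and for $\zeta=0$ it appears in \cite{AI}. In the notation of \cite{KLS}, induction on $m$ gives the known expansions
\begin{align*}
R_m&=\sum_{j\leq m/2}(-1)^j\binom{m-j}{j}(\zeta+j)_{m-2j}\,y^{m-2j},\\
R_m&=\sum_{j\leq m/2}(-1)^jq^{j(j-1)}\frac{(q;q)_{m-j}\,(\zeta q^j;q)_{m-2j}}{(q;q)_j\,(q;q)_{m-2j}}\,y^{m-2j}.
\end{align*}

\begin{definition}\rm
Let $\epsilon\in\{0,1\}$. Define $P_n$ by $y^\epsilon P_n(y^2)=R_{2n+\epsilon}(y)$, and take all nodes to be zero. A {\it Lommel family} is a family obtained from this one by an affine change of $x$.
\end{definition}

\begin{lemma}\label{lom}
A Lommel family is orthogonal and has Jacobi type. Up to a nonzero constant factor its ratio is, in the two cases respectively,
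\begin{align}
&\frac{h(u+s+1+\epsilon)\,h(u-s)}{(2s+1+\epsilon)(2s+2+\epsilon)}, && h(t)=t(t+\zeta-1), \label{flom}\\
&\frac{s^2u^{-2}\,h(q^{1+\epsilon}us)\,h(u/s)}{(1-q^{1+\epsilon}s^2)(1-q^{2+\epsilon}s^2)}, && h(t)=(1-t)(1-\zeta t/q). \label{fqlom}
\end{align}
\end{lemma}

{\it Proof.} Applying the recurrence twice expresses $y^2R_m$ in terms of $R_{m+2},R_m,R_{m-2}$, with nonzero outer coefficients for $m\geq2$. This gives (\ref{rec}). For the ratio, put $m=2n+\epsilon$ and $j=n-k$ in the expansions and divide consecutive coefficients. Rescaling $x$ multiplies the ratio by a constant. \qed

The restriction on $\zeta$ says exactly that $h(z_j)\neq0$ for $j\geq1$. By (\ref{nz}) it holds for any family with ratio (\ref{flom}) or (\ref{fqlom}).

\section{The Ordinary Case}

In this section we classify the families of ordinary Jacobi type. We keep the notation of Sections 2 and 3.

\begin{lemma}\label{deg}
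In the ordinary case one of the following holds.
\begin{enumerate}
\item[(i)] $\nu=1$ and $\mu\leq1$.
\item[(ii)] $\mu=\nu=2$, $X=0$, and $\deg W=2$.
\end{enumerate}
\end{lemma}

{\it Proof.} Put $s=yu$ in (\ref{main}) and expand at $u=\infty$ over $\C(y)$. Write $N=\mu+\nu$, $\Pi=(1+y)^\mu$, $Q=(1-y)^\nu$. By (\ref{rho}) both $\rho$ and $\sigma^{-1}\rho$ tend to $\Pi/Q$. Let $d=\max(\deg a,\deg c)$, and let $a^\circ,c^\circ$ be the coefficients of $u^d$ in $a,c$. Since $b=-a-c$, the left side of (\ref{main}) has the nonzero leading term
$$u^d\,(\Pi-Q)(a^\circ\Pi-c^\circ Q)/(\Pi Q).$$
The leading terms of $X$ and $W/F$ cannot cancel, because $\Pi Q$ is not a monomial. Hence $\deg X\leq d$, $\deg W\leq d+N$, and
\begin{equation}
(\Pi-Q)(a^\circ\Pi-c^\circ Q)=X^\circ y^d\,\Pi Q+W^\circ y^{d+N}. \label{lead}
\end{equation}
Here $X^\circ$ is the coefficient of $s^d$ in $X$, and $W^\circ$ is the coefficient of $s^{d+N}$ in $W$.

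First assume $X^\circ=0$. Then both factors on the left of (\ref{lead}) are monomials, so $\Pi-Q=Ny$. The coefficients of $y^2$ and $y^3$ give $\binom\mu2=\binom\nu2$ and $\binom\mu3+\binom\nu3=0$. So either (i) holds or $\mu=\nu=2$. In the latter case $a^\circ\Pi-c^\circ Q$ is a monomial only if $a^\circ=c^\circ$, and then $d+N=2$. Thus $d=-2$ and (ii) holds.

Next assume $X^\circ\neq0$. If $N=1$ then (i) holds, so let $N\geq2$. Put $\delta=\nu-\mu$ and
$$L=\log(\Pi/Q)=Ny+\tfrac12\delta y^2+\tfrac13Ny^3+\cdots.$$
Then (\ref{lead}) gives
$$a^\circ(e^L-1)+c^\circ(e^{-L}-1)=X^\circ y^d+O(y^{d+N}).$$

Suppose $a^\circ=c^\circ$. Then $d=2$, and the left side is $a^\circ$ times
$$N^2y^2+N\delta y^3+\bigl(\tfrac14\delta^2+\tfrac23N^2+\tfrac1{12}N^4\bigr)y^4+\cdots.$$
The coefficient of $y^4$ is positive, so $N=2$. The coefficient of $y^3$ gives $\delta=0$. Thus (i) holds.

Suppose $a^\circ\neq c^\circ$, and put $\lambda=(a^\circ+c^\circ)/(a^\circ-c^\circ)$. Then $d=1$, and the left side is a nonzero multiple of $L+\lambda L^2/2+L^3/6+\cdots$. The coefficient of $y^2$ gives $\lambda=-\delta/N^2$. The coefficient of $y^3$ is then $N/3-\delta^2/(2N)+N^3/6$. This is positive since $|\delta|\leq N$, so $N=2$. It remains to exclude $(\mu,\nu)=(0,2)$. In that case the right side of (\ref{lead}) has degree at most $3$, so $c^\circ=0$ and $\lambda=1$. But $-\delta/N^2=-1/2$, a contradiction. \qed

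\begin{lemma}\label{ordlom}
If Lemma \ref{deg}(ii) holds, then the family is a Lommel family.
\end{lemma}

{\it Proof.} Write $G(t)=(t-\gamma_1)^2-\alpha^2$ and $H(t)=(t-\gamma_2)^2-\beta^2$. Replace $u$ by $u+(\gamma_1+\gamma_2)/2$ and $s$ by $s+(\gamma_1-\gamma_2)/2$. Then (\ref{ord}) keeps its form, with $G,H,W$ replaced by
$$G_*(t)=t^2-\alpha^2,\qquad H_*(t)=t^2-\beta^2,\qquad W_*(s)=W\bigl(s+\tfrac12(\gamma_1-\gamma_2)\bigr).$$
So $\tilde a\,\hat G_*(u+s)-W_*(s)$ is divisible by $(u-s)^2-\beta^2$ in $\C(u)[s]$. Consider
$$\Phi(u)=\frac{\hat G_*(2u)}{W_*(u+\beta/2)\,W_*(u-\beta/2)}.$$
If $\beta\neq0$, evaluating at $s=u\pm\beta$ gives $\Phi(u+\beta/2)=\Phi(u-\beta/2)$. If $\beta=0$, the double zero at $s=u$ gives $\Phi'=0$. In either case the rational function $\Phi$ is constant.

Let $\xi\pm\omega$ be the roots of $W_*$. The four numbers $\xi\pm\omega\pm\beta/2$ must agree with the roots $-1/4\pm1/4\pm\alpha/2$ of $\hat G_*(2u)$. Comparing sums and sums of squares,
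$$\xi=-1/4,\qquad \omega^2+\beta^2/4=1/16+\alpha^2/4.$$
The substitution $u\mapsto-u$ preserves the form of the shifted identity (\ref{ord}) and exchanges $G_*$ with $H_*$. So the last equation also holds with $\alpha,\beta$ exchanged. Hence $\alpha^2=\beta^2$, and the roots of $W_*$ are $0$ and $-1/2$.

Since $W(0)=0$, we get $\gamma_1-\gamma_2=1-\epsilon$ with $\epsilon\in\{0,1\}$. Thus $g(t)=h(t+1+\epsilon)$, and $W$ is a multiple of $(2s+\epsilon-1)(2s+\epsilon)$. So $f$ is a multiple of (\ref{flom}). All nodes are zero because $X=0$. \qed

These lemmas give the first classification.

\begin{theorem}\label{main1}
An orthogonal family has ordinary Jacobi type if and only if it is an ordinary Leonard family or an ordinary Lommel family.
\end{theorem}

{\it Proof.} The listed families have Jacobi type by Definition \ref{leo} and Lemma \ref{lom}. For the converse apply Lemma \ref{deg}. Case (ii) is settled by Lemma \ref{ordlom}. In case (i), $f$ has the form (\ref{fleo}) with $\theta=s$ or $\theta=s^2+\gamma s$. By (\ref{main}) and Lemma \ref{leolem}, $X$ and $W$ have the form required in Definition \ref{leo}. By (\ref{nz}) the $\theta_k$ are distinct and $\varphi_k\neq0$ for $k\geq1$. By Lemma \ref{master} we have $\varphi_0=0$ and $x_k=X(z_k)$. \qed

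\section{The Basic Case}

In this section we classify the families of basic Jacobi type. Write $G=\sum G_jt^j$ and $H=\sum H_jt^j$, so that $G_0=H_0=1$. Let $r$ be the least positive integer such that $G_r,H_r$ are not both zero.

\begin{lemma}
We have $\mu\leq E$ and $r\leq\nu\leq E$.
\end{lemma}

{\it Proof.} Suppose $\mu>E$, and consider the highest power of $s$ on the left of (\ref{bas}). It comes from one or both of the terms
$$\tilde a\,q^\mu G_\mu^2\,u^{2\mu}s^{2\mu-E},\qquad -X_+G_\mu\,u^\mu s^{\mu+E}.$$
Since $\tilde a$ is nonzero and regular at $u=0$, these do not cancel, and the coefficient of that power vanishes to order at least $\mu$ at $u=0$. On the right of (\ref{bas}) each coefficient is a scalar multiple of $u^E$. This is a contradiction. The same argument with the lowest power of $s$, using $\tilde c$ and $X_-$, gives $\nu\leq E$. Finally $r\leq\nu$ because $H_\nu\neq0$. \qed

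\begin{lemma}\label{gap}
Assume $r<E$. Then $X=0$, $E=2r$, and $G,H\in\C[t^r]$. Moreover $G_rH_r\neq0$, and $W$ is a scalar multiple of
\begin{equation}
\lambda s^{-2r}-(1+q^r)+q^r\lambda^{-1}s^{2r},\qquad \lambda=H_r/G_r. \label{Wform}
\end{equation}
\end{lemma}

{\it Proof.} Expand (\ref{bas}) in powers of $u$. The constant term gives $\tilde a(0)=X_-$, $b(0)=X_0$, $\tilde c(0)=X_+$. The coefficient of $u^r$ then shows that
$$X_-q^rG_rs^{r-E}+X_+q^{-r}H_rs^{E-r}-X_+G_rs^{E+r}-X_-H_rs^{-E-r}$$
lies in the span of $s^{-E},1,s^E$. The four exponents are distinct and differ from $0,\pm E$. So all four coefficients vanish, and $X_-=X_+=0$. Since $X(1)=0$ we get $X=0$.

Now compare the terms of lowest order in $u$ in (\ref{bas}). The least order at $0$ among $\tilde a,b,\tilde c$ must be $E$, and
$$W=W_-s^{-E}+W_0+W_+s^E,$$
where $W_-,W_0,W_+$ are the coefficients of $u^E$ in $\tilde a,b,\tilde c$. Since $W\neq0$ and $W(1)=0$, at most one of these scalars is zero. For $j\geq1$ put
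$$Z_j=W_-(1+q^j)G_js^{j-E}+W_0\,(G_js^j+H_js^{-j})+W_+(1+q^{-j})H_js^{E-j}.$$
The coefficient of $u^{E+r}$ in (\ref{bas}) shows that $Z_r$ lies in the span of $s^{-E},1,s^E$. Hence $Z_r=0$. If $E\neq2r$, the four exponents in $Z_r$ are distinct, and this forces $G_r=H_r=0$. So $E=2r$ and
$$W_-(1+q^r)G_r+W_0H_r=0,\qquad W_+(1+q^{-r})H_r+W_0G_r=0.$$
If $W_0=0$ these equations again force $G_r=H_r=0$. So $W_0\neq0$, and then they give $G_rH_r\neq0$ and (\ref{Wform}).

Suppose $G_j,H_j$ are not both zero for some $j$ with $r<j<2r$, and take $j$ minimal. The coefficient of $u^{E+j}$ in (\ref{bas}) shows that $Z_j\in\C[s^{\pm r}]$. The four exponents in $Z_j$ are distinct and are not multiples of $r$. So $W_0G_j=W_0H_j=0$, a contradiction. Since $\mu,\nu\leq2r$, we conclude that $G,H\in\C[t^r]$. \qed

\begin{lemma}\label{baslom}
If $r=1$ and $E=2$, then the family is a Lommel family.
\end{lemma}

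{\it Proof.} Divide (\ref{bas}) by $u^2$ and by a constant so that its right side is (\ref{Wform}). Let $A,B,C$ be the resulting multiples of $\tilde a,b,\tilde c$. Their values at $u=0$ are $\lambda$, $-(1+q)$, $q/\lambda$. The coefficients of $s^{-2}$ and $s^2$ give
$$A=\lambda+(1+q)H_2u^2+O(u^3),\qquad C=q/\lambda+(1+q)G_2u^2+O(u^3).$$
The coefficients of $s^{-1}$ and $s$, divided by $G_1u$, give
\begin{align*}
(1+q)A+(\lambda+H_2u^2)B+q^{-2}(1+q)\lambda H_2u^2C&=0,\\
q(1+q)G_2u^2A+(1+\lambda G_2u^2)B+q^{-1}(1+q)\lambda C&=0.
\end{align*}
Subtract $\lambda$ times the second equation from the first. The coefficient of $u^2$ in the result is
$$(1+q)(q+q^{-1})(H_2-\lambda^2G_2).$$
So $H_2=\lambda^2G_2$, and therefore $H(t)=G(\lambda t)$.

By (\ref{Wform}), $W$ is a multiple of $s^{-2}(1-s^2/\lambda)(1-qs^2/\lambda)$. Since $W(1)=0$ we have $\lambda=q^{1-\epsilon}$ with $\epsilon\in\{0,1\}$. Thus $g(t)=h(q^{1+\epsilon}t)$. Also $\deg h\leq2$, $h(0)=1$ and $h(1)=0$. So $f$ is a multiple of (\ref{fqlom}), where $\zeta=0$ is allowed. All nodes are zero because $X=0$. \qed

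The second classification follows.

\begin{theorem}\label{main2}
An orthogonal family has basic Jacobi type with base $q$ if and only if it is a basic Leonard family or a basic Lommel family with base $q^r$, for some integer $r\neq0$.
\end{theorem}

{\it Proof.} A family of Jacobi type with base $q^r$ also has Jacobi type with base $q$. This gives one direction.

For the converse, recall that we may have replaced $q$ by $q^{-1}$ in Section 2. By the first two lemmas of this section, $E\in\{r,2r\}$ and $G,H\in\C[t^r]$. Then $W\in\C[s^{\pm r}]$ by (\ref{bas}). So $f$ is a function of $u^r,s^r$, and after replacing $q$ by $q^r$ we have $r=1$. If $E=2$, apply Lemma \ref{baslom}. If $E=1$, then $h=1-t$ and $g=1-\gamma t$ for some scalar $\gamma$. So $f$ has the form (\ref{fleo}) with $\theta=s^{-1}+\gamma s$. We finish with Lemma \ref{leolem}, exactly as in Theorem \ref{main1}. \qed

\begin{corollary}
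Consider an orthogonal family of Jacobi type whose nodes are not all equal. Then there is an operator $A^*$ on $\C[x]$ that is upper bidiagonal in the Newton basis and has the $P_n$ as eigenvectors, with mutually distinct eigenvalues.
\end{corollary}

{\it Proof.} The family is a Leonard family. Put $A^*\phi_k=\theta_k\phi_k+\varphi_k\phi_{k-1}$. By (\ref{ratio}) and (\ref{fleo}) we have $A^*P_n=\theta_nP_n$. \qed

\section{Examples}

In this section we check that the Leonard families satisfy a recurrence, and we locate the familiar polynomials among them.

\begin{lemma}
Every Leonard family satisfies a recurrence (\ref{rec}). It is therefore orthogonal if and only if $c_n\neq0$ for all $n\geq1$.
\end{lemma}

{\it Proof.} An affine change of $\theta$, with the matching rescaling of $W$, does not change the family. Neither does inverting $q$ and $s$. So we may take $\theta$ as in Lemma \ref{leolem}, and we obtain $a,b,c$ satisfying (\ref{main}). Setting $s=z_k$ gives (\ref{col}); for $k=0$ we use $\varphi_0=0$. Now $T_0,T_1,T_2$ are polynomials in $\theta(u)$ of degrees $0,1,2$. For $n\geq1$ their Casorati determinant at $z_n$ is a nonzero multiple of the Vandermonde determinant of $\theta_{n-1},\theta_n,\theta_{n+1}$. So $a,b,c$ are regular at $z_n$, and (\ref{col}) at $u=z_n$ gives (\ref{rec}). The case $n=0$ and the inequality $a_n\neq0$ follow from the degrees. \qed

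Factoring $W$ in Definition \ref{leo} yields the series of \cite{KLS}, with complex parameters. In the ordinary case they are as follows.
\begin{center}
\begin{tabular}{c|ccc}
 & $\deg X=2$ & $\deg X=1$ & $X$ constant\\ \hline
$\deg\theta=2$ & Wilson & continuous Hahn & Jacobi, Bessel\\
$\deg\theta=1$ & continuous dual Hahn & Meixner, Charlier & Laguerre
\end{tabular}
\end{center}
The last column and the two Lommel families $\epsilon=0,1$ are the five families of \cite{BGS}.

In the basic case, the Askey--Wilson polynomials with parameters $t_1,\ldots,t_4$ come from
\begin{gather*}
\theta=s^{-1}+t_1t_2t_3t_4q^{-1}s,\qquad X=(t_1s+t_1^{-1}s^{-1})/2,\\
W=\frac{q\,(1-s)}{2t_1s^2}\prod_{i=2}^4(1-t_1t_is/q).
\end{gather*}
The other basic Leonard families are matched with the $q$-Askey scheme in \cite{K,V}.

\section{Finite Families}

In this section we pass to finite families, such as the Racah and $q$-Racah polynomials. A {\it family of Jacobi type of length $N$} consists of polynomials $P_0,\ldots,P_N$, with $\deg P_n=n$, that satisfy the recurrence (\ref{rec}) and its inequalities for $n<N$, and (\ref{ratio}) for $n\leq N$. We require only that $w(z_k)\neq0$ for $k\leq N$ and, in the basic case, that $q\neq0$ and $q^j\neq1$ for $1\leq j\leq N$. The ratio has {\it degree at most $D$} if each exponent in $p,w$ has absolute value at most $D$.

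\begin{theorem}
For each $D$ there is an integer $N_D$ with the following property. Let $f$ be the ratio of a family of Jacobi type of length $N\geq N_D$, and assume that $f$ has degree at most $D$. Then either $f$ has the form (\ref{fleo}), with $\theta,X\in\mathcal T$ and $W\in X\cdot\tau^{-1}\theta+\mathcal T$, or $f$ is a multiple of (\ref{flom}) or (\ref{fqlom}). In the basic case $q,u,s$ are to be replaced in these formulas by their $r$th powers, for some $r$ with $1\leq|r|\leq2D$.
\end{theorem}

{\it Proof.} For fixed $D$ the conclusion is a first order statement about $q$ and the coefficients of $p,w$. Suppose it fails for a sequence of families whose lengths tend to infinity. Take their ultraproduct over a nonprincipal ultrafilter. The resulting field is algebraically closed, has characteristic $0$, and has the cardinality of $\C$. So it is isomorphic to $\C$. Over this field we obtain an infinite orthogonal family of Jacobi type, whose ratio has degree at most $D$ and whose base, in the basic case, is not a root of unity. By \L o\'s's theorem the conclusion fails for this ratio. This contradicts Theorem \ref{main1} or Theorem \ref{main2}. In the latter we have $|r|\leq2D$, because two exponents of $u$ in $p$ differ by at least $|r|$. \qed

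The argument gives no explicit value for $N_D$.

\begin{thebibliography}{99}

\bibitem{AP} S.~A. Abramov and M.~Petkov\v sek, On the structure of multivariate hypergeometric terms, {\it Adv. Appl. Math.} 29 (2002), 386--411.

\bibitem{AI} W.~A. Al-Salam and M.~E.~H. Ismail, Orthogonal polynomials associated with the Rogers--Ramanujan continued fraction, {\it Pacific J. Math.} 104 (1983), 269--283.

\bibitem{BGS} J.~Bernstein, D.~Gourevitch and S.~Sahi, Hypergeometric orthogonal polynomials of Jacobi type, arXiv:2401.14715.

\bibitem{H} B.~Hartwig, Three mutually adjacent Leonard pairs, {\it Linear Algebra Appl.} 408 (2005), 19--39.

\bibitem{I} M.~E.~H. Ismail, The zeros of basic Bessel functions, the functions $J_{\nu+ax}(x)$, and associated orthogonal polynomials, {\it J. Math. Anal. Appl.} 86 (1982), 1--19.

\bibitem{KLS} R.~Koekoek, P.~A. Lesky and R.~F. Swarttouw, {\it Hypergeometric Orthogonal Polynomials and Their $q$-Analogues}, Springer, 2010.

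\bibitem{K} T.~H. Koornwinder, Charting the $q$-Askey scheme, {\it Contemp. Math.} 780 (2022), 79--94.

\bibitem{L} D.~A. Leonard, Orthogonal polynomials, duality and association schemes, {\it SIAM J. Math. Anal.} 13 (1982), 656--663.

\bibitem{T} P.~Terwilliger, Two linear transformations each tridiagonal with respect to an eigenbasis of the other, {\it Linear Algebra Appl.} 330 (2001), 149--203.

\bibitem{V} L.~Verde-Star, A unified construction of all the hypergeometric and basic hypergeometric families of orthogonal polynomial sequences, {\it Linear Algebra Appl.} 627 (2021), 242--274.

\bibitem{VZ} L.~Vinet and A.~Zhedanov, Hypergeometric orthogonal polynomials with respect to Newtonian bases, {\it SIGMA} 12 (2016), 048.

\bibitem{W} G.~N. Watson, {\it A Treatise on the Theory of Bessel Functions}, 2nd ed., Cambridge University Press, 1944.

\end{thebibliography}

\end{document}
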